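\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Q}[Th]{Question}
\newtheorem*{Def}{Definition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Definable coarsenings and stable embeddedness in henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question whether the residue field and the value group of a henselian valued field are always stably embedded. Both can fail to be, in every positive residue characteristic. For the value group, we show that the known positive cases, equicharacteristic $0$ and finite ramification, are the only ones in which the characteristic, the residue field and the value group guarantee stable embeddedness. We also obtain a counterexample which is defectless, has residue field $\F_p$ and has a $\Z$-group as its value group. In each case, the obstruction is a large family of definable coarsenings.
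\end{abstract}

\maketitle

\section{Introduction}

Are the residue field and the value group of a henselian valued field always stably embedded? Here, a sort is \emph{stably embedded} if, in every model of the theory, each definable subset of a power of that sort can be defined with parameters from the sort itself.

The answer is positive in the main classes with an Ax--Kochen/Ershov principle. In equicharacteristic $0$, it follows from relative quantifier elimination (\cite{Pas}, see also \cite{vdD}). It is also positive for finitely ramified fields (\cite{ADJ}) and for separably algebraically maximal Kaplansky fields (\cite{JS}, \cite{AJ}). Stable embeddedness of the two sorts is a basic hypothesis of the transfer theorems for NTP$_2$ and NIP in \cite{CH} and \cite{JS}. Jahnke raises the question for residue fields of NIP fields in \cite[\S 3.2]{Jah}. She points out there that no henselian field at all seems to be known whose residue field is not stably embedded. We know of no earlier example for the value group either.

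It is known that the two sorts need not be \emph{pure}. The residue field of a finitely ramified field may carry extra structure, although it is stably embedded (\cite{ADJ}). Ketelsen, Ramello and Szewczyk use extensions with independent defect to define convex subgroups, even in divisible value groups (\cite{KRS}). However, extra structure on a sort is no obstacle to stable embeddedness. One needs definable sets which cannot be defined from parameters in the sort by any formula of the full language.

Our method comes from the work of Jahnke and Koenigsmann on definable henselian valuations. In \cite[Lemma 4.1]{JK}, they attach a definable convex subgroup to a single element of the value group, and thereby obtain a coarsening defined with one parameter. Their examples are infinite towers of valued fields, going back to Prestel and Ziegler (\cite{PZ}, \cite[Example 3.8]{JK}). They need only one definable coarsening. We use the whole family, in two ways.

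In Sections \ref{sec:step} and \ref{sec:tower}, we build a henselian tower whose coarsenings are uniformly definable by the lemma just quoted. At each step of the tower, we prescribe which unramified extensions of a fixed prime degree acquire defect. Unramified extensions are named by elements of the residue field, so each step defines a subset of the residue field of our choice. In Section \ref{sec:res}, we deduce:

\begin{ThA}
Let $p\neq\ell$ be primes. Let $k$ be a countable perfect field of characteristic $p$ which contains a primitive $\ell$th root of unity and for which $k^\times/k^{\times\ell}$ is infinite. Then $k$ is the residue field of a perfect henselian valued field of characteristic $p$ in which it is not stably embedded. It is also the residue field of a henselian valued field of characteristic $0$ in which it is not stably embedded.
\end{ThA}

In Section \ref{sec:val}, we attach convex subgroups to elements of the field instead of the value group, using Artin--Schreier defect as in \cite{KRS}. This yields more definable coarsenings than there are values, and leads to the following characterization:

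\begin{ThB}
Let $(K,v)$ be a non-trivially valued henselian field. The following are equivalent:
\begin{enumerate}
\item The value group is stably embedded in every henselian valued field $(L,w)$ with $\chr L=\chr K$, $Lw\cong Kv$ and $wL\equiv vK$. In mixed characteristic $(0,p)$, the last condition is to be read as $(wL,w(p))\equiv(vK,v(p))$.
\item $\chr Kv=0$, or $(K,v)$ is finitely ramified.
\end{enumerate}
\end{ThB}

The fields constructed for these two theorems have defect. In the last section, we show that for the value group this is not the only cause of failure:

\begin{ThC}
Let $k$ be a perfect field of characteristic $p$. There is a henselian defectless valued field $(K,v)$ of characteristic $p$ with residue field $k$ such that $vK$ is a countable $\Z$-group and $2^{\aleph_0}$ convex subgroups of $vK$ are definable in $(K,v)$. In particular, $vK$ is not stably embedded. If $k$ is countable, then neither is $\mathrm{RV}=K^\times/(1+\mathfrak m_v)$.
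\end{ThC}

For $k=\F_p$, this field satisfies the natural axioms for $\F_p((t))$ which Kuhlmann showed to be incomplete in \cite{Kuh01}. Our proof uses the additive polynomial from his example. It does not decide whether the value group of $\F_p((t))$ itself is stably embedded.

\section{Stably embedded sorts}

We write $\cO_v$, $\mathfrak m_v$, $Kv$ and $vK$ for the valuation ring, maximal ideal, residue field and value group of a valued field $(K,v)$. Valued fields are structures in the usual countable three-sorted language, and `definable' allows parameters. A valued field of mixed characteristic $(0,p)$ is \emph{finitely ramified} if the interval $[0,v(p)]$ is finite. The Hahn field over $k$ with value group $\Gamma$ is $k((\Gamma))$, and its monomials are written $s^\gamma$. We put $\wp(y)=y^p-y$.

General valuation theory is taken from \cite{EP}. In particular, compositions and directed unions of henselian valuations are henselian. Also, $k((\Gamma))$ is henselian, and it is algebraically closed if $k$ is algebraically closed and $\Gamma$ is divisible.

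\subsection{Counting definable sets}
Stable embeddedness is often defined in one sufficiently saturated model. This agrees with the definition in the introduction. Indeed, by compactness, the instances of a given formula are then defined over the sort by instances of finitely many formulae. This is a first-order statement, so it holds in every model.

\begin{Lem}\label{count}
Let $D$ be a sort, possibly imaginary, of a valued field $(K,v)$. If $D$ is countable and has uncountably many definable subsets, then $D$ is not stably embedded.
\end{Lem}
\begin{proof}
There are only countably many formulae with parameters from $D$.
\end{proof}

\subsection{Artin--Schreier classes}
For a henselian valued field $(L,u)$ of characteristic $p$, consider the $\F_p$-vector space
$$A(L):=L/(\wp(L)+\cO_u).$$
Algebraic extensions of $L$ carry the unique prolongation of $u$. We use three standard facts.
\begin{enumerate}
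\item[(AS1)] We have $\mathfrak m_u\subseteq\wp(L)$, by Hensel's Lemma.
\item[(AS2)] If $L'/L$ is Galois of degree prime to $p$, then $A(L)\to A(L')$ is injective. Indeed, the trace induces a map $A(L')\to A(L)$, and the composite is multiplication by $[L':L]$.
\item[(AS3)] If $V\leq L/\wp(L)$ is finite, then $L'=L(\wp^{-1}V)$ is an elementary abelian extension of $L$ of degree $|V|$, and $V$ is the kernel of $L/\wp(L)\to L'/\wp(L')$.
\end{enumerate}

\subsection{Passing to characteristic $0$}

\begin{Lem}\label{cohen}
Let $(K,v)$ be henselian of characteristic $p$. There is a henselian valued field $(L,w)$ of characteristic $0$ such that:
\begin{enumerate}
\item $wL=\Z w(p)\oplus vK$, with $vK$ as a convex subgroup;
\item the coarsening $w'$ of $w$ by $vK$ is definable, has residue field $K$, and $w$ induces $v$ on $K$;
\item if $(K,v)$ is defectless, then so is $(L,w)$.
\end{enumerate}
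In particular, $Lw=Kv$, and all subsets of $Kv$ or $vK$ which are definable in $(K,v)$ are definable in $(L,w)$.
\end{Lem}
\begin{proof}
Let $(L,w')$ be the fraction field of a Cohen ring of $K$, i.e., a complete discretely valued field with uniformizer $p$ and residue field $K$. Let $w$ be the composition of $w'$ and $v$. For a prime $\ell\neq p$, Julia Robinson's formula $\exists y\,(y^\ell=1+px^\ell)$ defines $\cO_{w'}$. Complete discretely valued fields are defectless, and compositions of defectless valuations are defectless.
\end{proof}

\section{Prescribing defect}\label{sec:step}

In this section and the next, $p\neq \ell$ are primes and $k$ is a perfect field of characteristic $p$ containing a primitive $\ell$th root of unity. We put $Z:=\Z[1/p]$. Let $\cE$ be the set of cyclic extensions of $k$ of degree $\ell$ in a fixed algebraic closure. These are the fields $k(a^{1/\ell})$ with $a\in k^\times\setminus k^{\times\ell}$.

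The following proposition provides one step of our tower. It starts from Abhyankar's equation $y^p-y=1/s$, twisted by an $\ell$th root.

\begin{Prop}\label{step}
Let $F\supseteq k$ be a perfect field in which $k$ is relatively algebraically closed, and let $\cX\subseteq\cE$. There is a perfect henselian valued field $(M,u)$ containing $F$ such that $u$ is trivial on $F$, $Mu=F$, $uM=Z$, and for all $E\in\cE$,
$$A(ME)\neq0\iff E\in\cX .$$
\end{Prop}
\begin{proof}
Let $M_0:=\bigcup_n F((s^{1/p^n}))$ with the $s$-adic valuation $u$. This is a perfect henselian field with residue field $F$ and value group $Z$. We work in an algebraic closure of $M_0$.

Let $M$ be any immediate algebraic extension of $M_0$, and let $E/k$ be finite. As $F/k$ is regular, $[FE:F]=[E:k]$. The field $FE$ embeds into the residue field of $ME$. By the fundamental inequality, we get
\begin{equation}\label{unram}
[ME:M]=[E:k],\qquad (ME)u=FE,\qquad u(ME)=Z .
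\end{equation}

For each $E\in\cX$, choose $\alpha_E$ with $E=k(\alpha_E)$ and $\alpha_E^\ell\in k$, and put $x_E:=\alpha_E/s$. We claim that $x_E$ is non-zero in $A(M_0E)$. Otherwise, $x_E=\wp(y)+c$ with $u(c)\geq0$ and $y,c\in FE((s^{1/p^n}))$ for some $n$. In this field, $x_E$ is congruent to $x_E^{1/p^n}$ modulo the image of $\wp$. Hence $x_E^{1/p^n}=\wp(y')+c$ for some $y'$ in the same field. The left-hand side has value $-1/p^n$. The value of the right-hand side is either non-negative or lies in $p^{1-n}\Z$. This contradiction proves the claim.

By Zorn's Lemma, there is an immediate algebraic extension $M$ of $M_0$ which is maximal with the property
\begin{equation}\label{alive}
x_{E'}\text{ is non-zero in }A(ME')\text{ for all }E'\in\cX.
\end{equation}
The field $M$ is perfect and henselian. It remains to show that $A(ME)=0$ for $E\in\cE\setminus\cX$. Assume that this fails for some $E$. We construct a proper immediate algebraic extension $M'$ of $M$ which still satisfies \eqref{alive}.

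Let $G:=\Gal(ME/M)$, a group of order $\ell$. Choose a finite $G$-submodule $W$ of $ME/\wp(ME)$ with non-zero image in $A(ME)$. By Maschke's Theorem, the kernel of $W\to A(ME)$ has a $G$-stable complement $V$. Thus $V\neq0$, and $V$ maps injectively to $A(ME)$. The field $N:=ME(\wp^{-1}V)$ is Galois over $M$ of degree $\ell|V|$. Let $M'$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal(N/M)$. Then $[M':M]=|V|>1$ and $M'E=N$.

\emph{The extension $M'/M$ is immediate.} By Ostrowski's Lemma, its ramification index and residue degree are powers of $p$. As $Z$ is $p$-divisible, we get $uM'=Z$.

Suppose that $Nu\neq FE$. Since $FE$ is perfect, the extension $N/ME$ then has a non-trivial unramified subextension. As $N/ME$ is elementary abelian, it has one which is cyclic of degree $p$. By Hensel's Lemma, this subextension is generated by a root of $\wp(X)=c$ for some $c\in ME$ with $u(c)\geq 0$. By (AS3), the class of $c$ is a non-zero element of $V$. But its image in $A(ME)$ is zero, a contradiction. Hence $Nu=FE$. So $[M'u:F]$ divides $\ell$ and is a power of $p$, which gives $M'u=F$.

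\emph{The field $M'$ satisfies \eqref{alive}.} Let $E'\in\cX$, so $E'\neq E$. Put $L:=MEE'$ and
$$L':=M'EE'=L(\wp^{-1}V).$$
By \eqref{unram}, $L$ and $L'$ have the same residue field. Suppose that $x_{E'}$ is zero in $A(M'E')$. Then $x_{E'}\in\wp(L')+c$ for some $c\in L'$ with $u(c)\geq0$. By (AS1), we may take $c\in L$. By (AS3), the class of $x_{E'}-c$ in $L/\wp(L)$ lies in the image of $V$. Therefore the class $\xi$ of $x_{E'}$ in $A(L)$ is represented by an element of $ME$.

Let $\sigma$ generate $\Gal(L/ME)$. By what we have just shown, $\sigma\xi=\xi$. On the other hand, $\sigma$ multiplies $\alpha_{E'}$ by a primitive $\ell$th root of unity, so $\sum_{j<\ell}\sigma^j(x_{E'})=0$. Hence $\ell\xi=0$, and so $\xi=0$. By (AS2), $x_{E'}$ is zero in $A(ME')$. This contradicts \eqref{alive} for $M$.

Thus $M'$ contradicts the maximality of $M$.
\end{proof}

\section{Towers of definable coarsenings}\label{sec:tower}

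Let $\kappa>0$ be an ordinal and $\Gamma:=\bigoplus_{i<\kappa}Z$. For $\gamma\neq0$, let $i(\gamma)$ be the largest index at which $\gamma$ has a non-zero coordinate. We order $\Gamma$ by the sign of that coordinate. For $i\leq\kappa$, we have the convex subgroup $\Gamma_i:=\bigoplus_{j<i}Z$.

For $\gamma>0$, we consider the convex subgroup from \cite[Lemma 4.1]{JK}, taken for the prime $\ell$:
$$\Delta_\gamma:=\{\delta\in\Gamma\mid[0,\ell|\delta|]\subseteq[0,\ell\gamma]+\ell\Gamma\}.$$

\begin{Lem}\label{Delta}
If $\gamma>0$ and $i=i(\gamma)$, then
$$\Gamma_{i+1}=\Delta_\gamma\quad\text{and}\quad\Gamma_i=\{0\}\cup\{\delta\neq0\mid\gamma\notin\Delta_{|\delta|}\}.$$
In particular, both groups are definable from $\gamma$, uniformly in $\gamma$.
\end{Lem}
\begin{proof}
The group $\ell Z$ is dense in $\mathbb R$. So every element of $\Gamma_{i+1}$ is congruent modulo $\ell\Gamma$ to an element of $\Gamma_{i+1}$ whose $i$th coordinate lies strictly between $0$ and that of $\ell\gamma$. Hence $[0,\ell\gamma]+\ell\Gamma=\Gamma_{i+1}+\ell\Gamma$, and thus $\Gamma_{i+1}\subseteq\Delta_\gamma$.

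Now let $j=i(\delta)>i$. For large $n$, the interval $[0,\ell|\delta|]$ contains the element with $j$th coordinate $p^{-n}$ and all other coordinates $0$. This element is not in $\Gamma_{i+1}+\ell\Gamma$, so $\delta\notin\Delta_\gamma$. This proves the first equality. The second follows by applying the first to $|\delta|$.
\end{proof}

We can now attach an arbitrary subset of $\cE$ to each of these convex subgroups.

\begin{Prop}\label{tower}
There is a parameter-free formula $\theta(y,x)$, depending only on $p$ and $\ell$, with the following property. For every family $(\cX_i)_{i<\kappa}$ of subsets of $\cE$, there is a perfect henselian valued field $(K,v)$ of characteristic $p$ with $Kv=k$ and $vK=\Gamma$ such that, for all $\gamma>0$ and $a\in k^\times\setminus k^{\times\ell}$,
$$(K,v)\models\theta(\gamma,a)\iff k(a^{1/\ell})\in\cX_{i(\gamma)} .$$
\end{Prop}
\begin{proof}
We construct an increasing chain $(K_i,v)_{i\leq\kappa}$ of perfect henselian valued fields with $K_iv=k$ and $vK_i=\Gamma_i$. Let $K_0:=k$ with the trivial valuation. At limit ordinals, take unions.

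Suppose that $K_i$ is given. Its subfield $k$ maps onto its residue field. Any algebraic extension of $k$ inside $K_i$ is trivially valued, so $k$ is relatively algebraically closed in $K_i$. Let $(K_{i+1},u_i)$ be obtained from Proposition \ref{step} for $F=K_i$ and $\cX=\cX_i$. Equip $K_{i+1}$ with the composition of $u_i$ and the valuation $v$ on $K_{i+1}u_i=K_i$. This composition is henselian and extends $v$ on the subfield $K_i$. The elements $s^z$ with $z\in Z$ identify its value group with $\Gamma_i\oplus Z=\Gamma_{i+1}$.

Put $K:=K_\kappa$, and let $w_i$ be the coarsening of $v$ by $\Gamma_i$. By induction along the chain, $K_i$ maps isomorphically onto $Kw_i$. Moreover, $w_i$ induces $u_i$ on $Kw_{i+1}=K_{i+1}$.

Let $a\in k^\times\setminus k^{\times\ell}$, $E:=k(a^{1/\ell})$ and $L:=KE$. Let $R_i$ be the valuation ring of the prolongation of $w_i$ to $L$. Its residue field is $K_iE$, which has degree $\ell$ over $K_i$. We claim that
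\begin{equation}\label{test}
R_{i+1}\subseteq\wp(L)+R_i\iff A(K_{i+1}E)=0,
\end{equation}
where $A(K_{i+1}E)$ is formed with respect to $u_i$.

Indeed, $R_i$ is the preimage in $R_{i+1}$ of the valuation ring of $u_i$ on $K_{i+1}E$. If $z=\wp(y)+c$ with $z\in R_{i+1}$ and $c\in R_i$, then $y$ is integral over $R_{i+1}$ and thus lies in it. So the equation can be reduced to $K_{i+1}E$. Conversely, suppose that the residue of $z\in R_{i+1}$ is zero in $A(K_{i+1}E)$. Then lifting gives $y\in R_{i+1}$ with $z-\wp(y)\in R_i$. This proves \eqref{test}. By Proposition \ref{step}, the inclusion in \eqref{test} fails if and only if $E\in\cX_i$.

It remains to express this by a formula. Let $\tilde a\in\cO_v$ be any element with residue $a$. By Hensel's Lemma, $\tilde a/a$ is an $\ell$th power in $K$. So $L=K(\alpha)$ with $\alpha^\ell=\tilde a$. For every $i$, the $w_i$-residue of $\alpha$ generates $K_iE$ over $K_i$, whence
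$$R_i=\bigoplus_{j<\ell}\cO_{w_i}\alpha^j.$$
By Lemma \ref{Delta}, the rings $\cO_{w_{i(\gamma)}}$ and $\cO_{w_{i(\gamma)+1}}$ are uniformly definable from $\gamma$. Hence $(L,R_{i(\gamma)},R_{i(\gamma)+1})$ is uniformly interpretable with parameters $\tilde a$ and $\gamma$. Let $\theta(\gamma,a)$ say that $\gamma>0$, that $a$ is not an $\ell$th power, and that for some lift $\tilde a$ of $a$ we have $R_{i(\gamma)+1}\not\subseteq\wp(L)+R_{i(\gamma)}$.
\end{proof}

\section{The residue field}\label{sec:res}

We now have everything needed for the first theorem from the introduction.

\begin{ThA}
Let $p\neq\ell$ be primes. Let $k$ be a countable perfect field of characteristic $p$ which contains a primitive $\ell$th root of unity and for which $k^\times/k^{\times\ell}$ is infinite. Then $k$ is the residue field of a perfect henselian valued field of characteristic $p$ in which it is not stably embedded. It is also the residue field of a henselian valued field of characteristic $0$ in which it is not stably embedded.
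\end{ThA}
\begin{proof}
By Kummer theory, $\cE$ is countably infinite. Let $\kappa=2^{\aleph_0}$ and let $(\cX_i)_{i<\kappa}$ enumerate all subsets of $\cE$. Let $(K,v)$ be given by Proposition \ref{tower}. As $\gamma$ varies, the formula $\theta(\gamma,x)$ defines $2^{\aleph_0}$ distinct subsets of $k$. By Lemma \ref{count}, $k$ is not stably embedded. The same subsets are definable in the field of characteristic $0$ given by Lemma \ref{cohen}.
\end{proof}

\begin{Ex}
Let $k$ be the perfect hull of $\F_p^{\mathrm{alg}}(x)$. The elements $x-c$ with $c\in\F_p^{\mathrm{alg}}$ are independent modulo $\ell$th powers, for every prime $\ell\neq p$. So Theorem A applies to $k$, and there are counterexamples in every positive residue characteristic.
\end{Ex}

Recall that the value group and the residue field are \emph{orthogonal} if every definable subset of $(vK)^m\times(Kv)^n$ is a finite union of products of definable sets.

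\begin{Cor}
Let $k$ be as in Theorem A. There is a perfect henselian valued field of characteristic $p$ with residue field $k$ and value group $\bigoplus_{i<\omega}Z$ in which these two sorts are not orthogonal.
\end{Cor}
\begin{proof}
Choose $a_i\in k^\times\setminus k^{\times\ell}$ for $i<\omega$ such that the fields $E_i=k(a_i^{1/\ell})$ are distinct. Apply Proposition \ref{tower} with $\cX_i=\{E_i\}$, and choose $\gamma_i>0$ with $i(\gamma_i)=i$. Then $\theta(\gamma_i,a_j)$ holds if and only if $i=j$. So $\theta$ does not define a finite union of products.
\end{proof}

Our construction needs infinitely many extensions of the residue field of a fixed degree. This leaves the following open:

\begin{Q}
Is the residue field of a henselian valued field stably embedded whenever its absolute Galois group is small?
\end{Q}

\section{The value group}\label{sec:val}

Let $\Lambda:=\bigoplus_{q\in\QQ}\QQ e_q$, ordered so that $0<ne_{q}<e_{q'}$ for all $q<q'$ and $n\geq1$. If $\Gamma$ is an ordered abelian group containing $\Lambda$ and $r\in\mathbb R$, we put
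$$\Delta(r):=\{\delta\in\Gamma\mid|\delta|<e_q\text{ for all rational }q>r\}.$$
This is a convex subgroup of $\Gamma$. If $r<q<r'$, then $e_q\in\Delta(r')\setminus\Delta(r)$. So these groups are pairwise distinct.

\begin{Def}
Let $(K,v)$ be a valued field with $\Lambda\leq vK$, and let $f:K\to K$ be a definable function. An element $u\in K$ \emph{marks $r$ under $f$} if
\begin{enumerate}
\item for every $y\in K$, there is $q>r$ with $v(u-f(y))\leq-e_q$, and
\item for every $q>r$, there is $y\in K$ with $v(u-f(y))\geq-e_q$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{mark}
If $u$ marks $r$ under $f$, then $\Delta(r)$ is definable. If $vK$ is countable and every real number is marked under $f$ by some element, then $vK$ is not stably embedded.
\end{Lem}
\begin{proof}
The two conditions give
$$\Delta(r)=\{\delta\in vK\mid v(u-f(y))<-|\delta|\text{ for all }y\in K\}.$$
Now apply Lemma \ref{count}.
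\end{proof}

\begin{Prop}\label{AS}
Let $k$ be any field of characteristic $p$, and let $\Gamma$ be an ordered abelian group containing $\Lambda$. There is a henselian valued field of characteristic $p$ with residue field $k$ and value group $\Gamma$ in which every real number is marked under $\wp$ by some element.
\end{Prop}
\begin{proof}
As $\Lambda$ is divisible, we can write $\Gamma=\Gamma'\oplus\Lambda$ as abstract groups. For finite $J\subseteq\QQ$ and $N\geq1$, consider the subgroup
$$\Gamma_{J,N}:=\Gamma'\oplus\bigoplus_{q\in J}\QQ e_q\oplus\bigoplus_{q\notin J}\tfrac1N\Z e_q$$
with the order induced from $\Gamma$. These subgroups form a directed family with union $\Gamma$. Hence
$$K:=\bigcup_{J,N}k((\Gamma_{J,N}))\subseteq k((\Gamma))$$
is henselian with residue field $k$ and value group $\Gamma$.

Given $r$, choose rationals $q_1>q_2>\cdots$ converging to $r$, and put $\lambda_n:=-e_{q_n}$. Note that $\lambda_n/p^i<\lambda_{n+1}<0$ for all $n$ and $i$. We thus have Hahn series
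$$u:=\sum_{n\geq1}s^{\lambda_n},\qquad\eta_n:=\sum_{i\geq1}s^{\lambda_n/p^i},\qquad\eta:=\sum_{n\geq1}\eta_n .$$
They satisfy $u,\eta_n\in K$, $\wp(\eta_n)=s^{\lambda_n}$ and $\wp(\eta)=u$. Since
$$v\big(u-\wp(\eta_1+\dots+\eta_m)\big)=\lambda_{m+1},$$
condition (2) holds.

For (1), let $y\in k((\Gamma_{J,N}))$. Choose $n$ with $q_n\notin J$, and then $i\geq1$ with $\lambda_n/p^i\notin\Gamma_{J,N}$. This exponent occurs in $\eta$ but not in $y$. Hence $v(\eta-y)\leq\lambda_n/p^i<0$, and
$$v(u-\wp(y))=v(\wp(\eta-y))=p\,v(\eta-y)<\lambda_{n+1}.$$
So $u$ marks $r$.
\end{proof}

\begin{ThB}
Let $(K,v)$ be a non-trivially valued henselian field. The following are equivalent:
\begin{enumerate}
\item The value group is stably embedded in every henselian valued field $(L,w)$ with $\chr L=\chr K$, $Lw\cong Kv$ and $wL\equiv vK$. In mixed characteristic $(0,p)$, the last condition is to be read as $(wL,w(p))\equiv(vK,v(p))$.
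\item $\chr Kv=0$, or $(K,v)$ is finitely ramified.
\end{enumerate}
\end{ThB}
\begin{proof}
Assume (2). Then every $(L,w)$ as in (1) has equicharacteristic $0$ or is finitely ramified. The value group of a henselian field is stably embedded in both cases, by \cite{Pas}, \cite{vdD} and \cite{ADJ}.

Now assume that (2) fails. Let $k:=Kv$ and $p:=\chr k>0$. We distinguish two cases.

\emph{Case 1: $\chr K=p$.} We claim that some countable $\Gamma\equiv vK$ contains $\Lambda$. Consider the conditions on constants $e_q$ which say that each $e_q$ is positive and divisible by every $n\geq 1$, and that $ne_q<e_{q'}$ for $q<q'$. A finite set of these conditions involves only indices $q_1<\dots<q_m$ and integers $n\leq N$. It is satisfied in $vK$ by $e_{q_j}=P^j\gamma$, where $P=(N+1)!$ and $\gamma>0$ is arbitrary. The claim follows by compactness and the L\"owenheim--Skolem Theorem. By Proposition \ref{AS} and Lemma \ref{mark}, (1) fails.

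\emph{Case 2: $\chr K=0$ and $[0,v(p)]$ is infinite.} Choose $P^{m+1}+1$ points in this interval. The least gap $\gamma$ between them satisfies $P^{m+1}\gamma\leq v(p)$. So we may add the conditions $ne_q<v(p)$ in the argument of Case 1. We obtain a countable $(\Gamma,\gamma_0)\equiv(vK,v(p))$ such that $\Lambda$ is contained in the largest convex subgroup $\Delta$ of $\Gamma$ not containing $\gamma_0$.

Let $(K_1,v_1)$ be given by Proposition \ref{AS} for $k$ and $\Delta$. Lemma \ref{cohen} gives a field $(L_0,w)$ of characteristic $0$ over it, whose value group we identify with $\Z\gamma_0\oplus\Delta\leq\Gamma$ via $w(p)=\gamma_0$. In $L_0$ and in its extensions below, we write $w'$ for the coarsening of $w$ by $\Delta$.

We enlarge the value group to $\Gamma$ by transfinite induction, taking unions at limits. Suppose that $L_1\supseteq L_0$ has been constructed with $wL_1\subsetneq\Gamma$ and $L_1w'=K_1$. Choose $\gamma\in\Gamma$ whose order modulo $wL_1$ is either a prime $d$ or infinite. Adjoin an element of value $\gamma$: a $d$th root of an element of value $d\gamma$ in the first case, and a transcendental element in the second. As $\Delta\leq wL_1$, the class of $\gamma$ in $\Gamma/\Delta$ has the same order modulo $w'L_1$. So the residue field of $w'$ does not grow, and the new value group of $w$ is $wL_1+\Z\gamma$.

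Finally, pass to the henselization with respect to $w'$, and let $w$ be the composition of $w'$ and $v_1$ on it. This gives a henselian field $(L,w)$ with $wL=\Gamma$, $w(p)=\gamma_0$, $Lw'=K_1$ and $Lw=k$.

Let $u\in K_1$ mark $r$ under $\wp$, and let $\tilde u\in\cO_{w'}$ lift $u$. Take $y\in L$. If $w'(y)<0$, then $w(\tilde u-\wp(y))=p\,w(y)$ lies below $\Delta$. If $w'(y)\geq0$ and $\bar y\in K_1$ is the residue of $y$, then $u-\wp(\bar y)\neq0$, and so
$$w(\tilde u-\wp(y))=v_1(u-\wp(\bar y)).$$
Therefore $\tilde u$ marks $r$ under $\wp$ in $(L,w)$. By Lemma \ref{mark}, (1) fails.
\end{proof}

\begin{Ex}
Apply Proposition \ref{AS} with $k$ algebraically closed and $\Gamma=\Lambda$. This gives a henselian field with algebraically closed residue field and divisible value group in which the value group is not stably embedded.
\end{Ex}

\section{Defectless fields}

We keep the group $\Lambda$ from the previous section. In a defectless field, $\wp$ is replaced by a Cartier operator. We first collect its properties and then construct the field.

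\subsection{The Cartier operator}
Let $(K,v)$ be a valued field of characteristic $p$, and let $t\in K$ have least positive value. Assume that $K=\bigoplus_{i<p}t^iK^p$. For $y=\sum_{i<p}t^iy_i^p$, put
$$C(y):=y_0,\qquad D(y):=y-C(y)=y_0^p-y_0+ty_1^p+\dots+t^{p-1}y_{p-1}^p .$$
Both maps are additive and definable with the parameter $t$. The polynomial on the right is the one studied in \cite{Kuh01}.

\begin{Lem}\label{expand}
If $v(D(y))<0$, then $v(y)=v(D(y))$.
\end{Lem}
\begin{proof}
The non-zero summands $t^iy_i^p$ have distinct values modulo $p\,vK$. Hence $p\,v(C(y))\geq v(y)$. If $v(y)\geq0$, this gives $v(D(y))\geq0$. If $v(y)<0$, it gives $v(C(y))>v(y)$, and so $v(D(y))=v(y)$.
\end{proof}

For $k$ perfect, the operator on $k((t))$ is given by $C(\sum_j c_jt^j)=\sum_j c_{pj}^{1/p}t^j$.

\begin{Lem}\label{orbit}
There are non-zero $a,a_1,a_2,\ldots\in\F_p((t))$ with $a_n\in\F_p(t,a)$ and $C^{n+1}(a_n)=0$ for all $n$, such that the elements $b_n:=C^n(a_n)$ are algebraically independent.
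\end{Lem}
\begin{proof}
As $\F_p[[t]]$ is uncountable, it contains elements $c_1,c_2,\dots$ which are algebraically independent over $\F_p(t)$. Put
$$a:=\sum_{n\geq1}t^{p^{n-1}}(tc_n^p)^{p^n},\qquad a_n:=t^{-p^{n-1}}a .$$
All exponents in the $n$th summand of $a$ are congruent to $p^{n-1}$ modulo $p^n$. No exponent in any other summand is, since those in the $m$th summand have $p$-adic order exactly $m-1$. The map $C^n$ only sees the terms whose exponents are divisible by $p^n$. Hence $C^n(a_n)=tc_n^p$. These elements are algebraically independent, and $C(tc_n^p)=0$.
\end{proof}

\subsection{A defectless counterexample}
We use the following criterion. A valued field is \emph{inseparably defectless} if all of its finite purely inseparable extensions are defectless.

\begin{Th}[{\cite[Theorem 1.2]{Kuh10}}]\label{crit}
A valued field of positive characteristic is henselian and defectless if and only if it is inseparably defectless and has no proper immediate separable algebraic extension.
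\end{Th}

\begin{ThC}
Let $k$ be a perfect field of characteristic $p$. There is a henselian defectless valued field $(K,v)$ of characteristic $p$ with residue field $k$ such that $vK$ is a countable $\Z$-group and $2^{\aleph_0}$ convex subgroups of $vK$ are definable in $(K,v)$. In particular, $vK$ is not stably embedded. If $k$ is countable, then neither is $\mathrm{RV}=K^\times/(1+\mathfrak m_v)$.
\end{ThC}
\begin{proof}
Let $F:=k((t))$. Let $w$ be the Hahn valuation on $F((\Lambda))$, and let $v$ be its composition with the $t$-adic valuation on $F$. Then $v$ has residue field $k$. Its value group is the countable $\Z$-group $\Lambda\oplus\Z v(t)$, in which $\Z v(t)$ is convex. Put
$$K_0:=\bigcup_{F_1}F_1((\Lambda))\subseteq F((\Lambda)),$$
where $F_1$ ranges over the subfields of $F$ which contain $t$ and are finitely generated over $\F_p$. The field $K_0$ contains $F$ and all monomials $s^\lambda$, so $(K_0,v)$ has the same residue field and value group as $F((\Lambda))$. As a directed union of Hahn fields, $(K_0,w)$ is henselian. Let $(K,v)$ be a maximal immediate algebraic extension of $(K_0,v)$. We also write $w$ for the coarsening of $v$ on $K$ by $\Z v(t)$.

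\emph{The field $(K,v)$ is henselian and defectless.} Given $F_1$, write each of its finitely many generators as $\sum_{i<p}t^iz_i^p$ with $z_i\in F$. Let $F_2$ be generated by $t$ and all these $z_i$. Then $F_1\subseteq F_2^p(t)=\bigoplus_{i<p}t^iF_2^p$. As $\Lambda$ is $p$-divisible, it follows that
$$F_1((\Lambda))\subseteq\bigoplus_{i<p}t^iF_2((\Lambda))^p .$$
Hence $[K_0:K_0^p]=p$. Algebraic extensions do not increase the degree of imperfection, and $v(t)\notin p\,vK$. So $K=\bigoplus_{i<p}t^iK^p$.

The finite purely inseparable extensions of $K$ are therefore the fields $K(t^{1/p^n})$, and these are totally ramified. By its choice, $K$ has no proper immediate algebraic extension. So Theorem \ref{crit} applies. Moreover, $C$ and $D$ are defined on $K$, and $C(bs^\lambda)=C(b)s^{\lambda/p}$ for $b\in F$ and $\lambda\in\Lambda$.

\emph{Every real number $r$ is marked under $D$.} Choose rationals $q_1>q_2>\cdots$ converging to $r$, and put $\lambda_n:=-e_{q_n}$. With $a$, $a_n$ and $b_n$ as in Lemma \ref{orbit}, let
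$$u:=\sum_{n\geq1}a_ns^{\lambda_n},\qquad y_m:=\sum_{n=1}^m\sum_{i=0}^nC^i(a_n)s^{\lambda_n/p^i}.$$
We have $u\in\F_p(t,a)((\Lambda))\subseteq K_0$. Each $y_m$ is a finite sum, so it lies in $K_0$ as well. Since $C^{n+1}(a_n)=0$, the inner sums telescope under $D$, and we get $D(y_m)=\sum_{n\leq m}a_ns^{\lambda_n}$. Thus
$$\rho_m:=v(u-D(y_m))=\lambda_{m+1}+v(a_{m+1}),$$
which lies strictly between $\lambda_m$ and $\lambda_{m+2}$. This gives condition (2) in the definition of marking.

For condition (1), it suffices to show that no $y\in K$ satisfies $v(u-D(y))>\rho_m$ for all $m$. Assume that $y$ does. Then $v(D(y-y_m))=\rho_m<0$. By Lemma \ref{expand}, we get $v(y-y_m)=\rho_m$, and so
\begin{equation}\label{close}
w(y-y_m)=\lambda_{m+1}>\lambda_m/p^m\qquad\text{for all }m.
\end{equation}

Embed $K$ over $K_0$ into the algebraically closed field $F^{\mathrm{alg}}((\Lambda))$. As $(K_0,w)$ is henselian, the Hahn valuation restricts to $w$ on $K$. The element $y$ is algebraic over $K_0$, hence over some $F_1((\Lambda))$. Since $F_1^{\mathrm{alg}}((\Lambda))$ is algebraically closed, all coefficients of $y$ are algebraic over $F_1$.

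By \eqref{close}, the coefficient of $s^{\lambda_m/p^m}$ in $y$ is the same as in $y_m$, namely $C^m(a_m)=b_m$. So all $b_m$ are algebraic over the finitely generated field $F_1$. This contradicts their algebraic independence. Hence $u$ marks $r$.

By Lemma \ref{mark}, all the groups $\Delta(r)$ are definable and $vK$ is not stably embedded. If $k$ is countable, then so is $\mathrm{RV}$. The preimages of the groups $\Delta(r)$ are then uncountably many definable subsets of it, and Lemma \ref{count} applies.
\end{proof}

Together with Lemma \ref{cohen}, this yields:

\begin{Cor}
For every prime $p$, there is a henselian defectless valued field of characteristic $0$ with residue field $\F_p$ whose value group is not stably embedded.
\end{Cor}

We have not been able to remove the defect from Theorem A. Moreover, Theorems B and C both rely on pseudo-Cauchy sequences without a limit in the field. We therefore end with the following:

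\begin{Q}
Is the residue field of every henselian defectless valued field stably embedded? Are the residue field and the value group of every Hahn field stably embedded?
\end{Q}

\end{document}
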